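\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}

\title{A Bernstein Theorem for Reflectionless Measures\\ of the Riesz Transform in Higher Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
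\maketitle

\begin{abstract}
We consider measures on $\R^d$ with $n$-dimensional growth that are in equilibrium under the Riesz force $x/|x|^{n+1}$. A problem of Jaye--Nazarov and Tolsa asks whether every such reflectionless measure is a multiple of Hausdorff measure on an $n$-plane. We prove this for rectifiable measures with density bounded below whose carrier has no boundary modulo two, provided that $d\le11$, or $n\le3$, or $d-n\le3$. In the same dimensions we prove it for all conical measures, and for all positive densities on finitely many connected Lipschitz submanifolds. This includes Lipschitz graphs of arbitrary slope. No smallness or asymptotic flatness is assumed. For rectifiable cones without boundary we prove flatness in every dimension and codimension. The proofs combine a positive quadratic form, diagonalized by the Mellin transform, with area-minimizing fillings of the carrier. The problem for completely general measures is not settled here.
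\end{abstract}

\noindent{\it Keywords}: Riesz transform, reflectionless measures, nonlocal equilibria, Bernstein theorem, Plateau problem

\smallskip
\noindent AMS Classification: 42B20, 28A75, 31B15, 49Q15

\tableofcontents

\section{Introduction}

We consider nonnegative Radon measures $\mu$ on $\R^d$ that solve
\begin{equation}\label{eq:main}
 \mu\,(K*\mu)=0,\qquad K(x):=\frac{x}{|x|^{n+1}},
\end{equation}
where $2\le n<d$ are integers, and that satisfy the growth condition
\begin{equation}\label{eq:growth}
 \mu(B_r(x))\le C_0r^n,\qquad x\in\R^d,\quad r>0.
\end{equation}
The convolution in \eqref{eq:main} is the $n$-dimensional Riesz transform of $\mu$. It may diverge both on the diagonal and at infinity, so the equation is read weakly and modulo constants. Its solutions are called \emph{reflectionless}. Multiples of Hausdorff measure on an $n$-plane, called \emph{flat} measures, are reflectionless by symmetry. The problem is whether there are any others:
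\begin{center}
\emph{Is every reflectionless measure satisfying \eqref{eq:growth} flat?}
\end{center}
Jaye and Nazarov \cite{JN2} asked this for Ahlfors regular measures. The form above is recorded in \cite{CLL}, where it is attributed to Tolsa.

\subsection*{Potential and energy}

The kernel $K$ is the gradient of $G(x):=-|x|^{1-n}/(n-1)$. Formally, \eqref{eq:main} says that $\mu$ is critical under deformations of space for the repulsive energy $\iint|x-y|^{1-n}\dd\mu\dd\mu$. When $\mu$ lives on a surface, the normal part of \eqref{eq:main} is a nonlocal minimal surface system, and the tangential part is an equation for the density.

The problem is therefore of Bernstein type. Its local analogue has a negative answer in higher codimension: complex algebraic curves in $\R^4$ are minimal and have quadratic area growth, and the Lawson--Osserman cone \cite{LO} is a nonflat minimal Lipschitz graph with $(n,d)=(4,7)$. Both pairs of dimensions are covered by our results.

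\subsection*{Earlier work on reflectionless measures}

Reflectionless measures arise as blow-up limits in the study of $L^2$-bounded singular integrals. Their general theory is due to Jaye and Nazarov \cite{JN1,JN2}, who showed in \cite{JN0} that the Ahlfors regular ones for the Cauchy kernel are flat. Prat and Tolsa \cite{PT} proved nonexistence for the kernels $x/|x|^{s+1}$ with $0<s<1$. For $s\le1$ the three-point symmetrization of the kernel, introduced by Melnikov \cite{Me}, is nonnegative. For larger $s$ it changes sign.

The classification problem was posed in connection with the David--Semmes problem. The latter was solved for $n=1$ in \cite{MMV} and for $n=d-1$ in \cite{NTV}, and the remaining cases are the subject of the recent preprint \cite{OAI}; see \cite{To} for a survey. These results give uniform rectifiability, which is much weaker than flatness. The closest work on the classification itself is by Chen, Liu and Liu \cite{CLL}. They obtain rigidity under additional hypotheses at infinity, namely a finite interaction energy in the directions orthogonal to a given plane, or exterior flatness. To our knowledge, flatness in higher codimension was not known even for densities on Lipschitz graphs.

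\subsection*{Related techniques}

Our quadratic form plays the role of the monotonicity formula of Weiss \cite{We}. We check its sign through Gamma-function multipliers, as in the weighted positivity theory of Maz'ya \cite{Ma} and Eilertsen \cite{Ei}, where restrictions on the dimension also occur. We use that $G$ is $(n+1)$-plurisubharmonic in the sense of Harvey and Lawson \cite{HL}. To preserve this sign we replace $|x|^2$ by $|x|^2+\eps^2$, a regularization used for the same purpose, for other power kernels, by Fornasier, Huang and Sun \cite{FHS}. The summation of second variations in Section~\ref{sec:cones} goes back to Lawson and Simons \cite{LS}.

\subsection*{Contributions and outline}

Sections~\ref{sec:setting} and~\ref{sec:potential} fix the definitions and attach a Lipschitz potential $\Phi$ to every reflectionless measure. In Section~\ref{sec:form} we prove that a scale-invariant quadratic form is positive when $d\le11$ or $\min\{n,d-n\}\le3$. In Section~\ref{sec:minimum} we deduce that, in these dimensions, $\mu$ is flat as soon as $\Phi|_{\supp\mu}$ attains its minimum.

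Section~\ref{sec:surfaces} contains the main result, Theorem~\ref{thm:main}. An isoperimetric argument shows that $\Phi$ takes only finitely many values on a carrier without boundary, whatever its singularities and its number of components, and flatness follows. Section~\ref{sec:cones} removes the restriction on the dimensions for cones without boundary. We fall short of a classification of all reflectionless measures, and Section~\ref{sec:summary} states what is left.

\section{Setting, notation, and definitions}\label{sec:setting}

For $\eps\ge0$ put
\[
 G_\eps(x):=-\frac{(|x|^2+\eps^2)^{(1-n)/2}}{n-1},\qquad
 K_\eps(x):=\nabla G_\eps(x)=\frac{x}{(|x|^2+\eps^2)^{(n+1)/2}} .
\]
Positive constants $c,C$ depend on $d,n,C_0$ unless stated otherwise. The rescaled measures $\mu_{x,r}(A):=r^{-n}\mu(x+rA)$ satisfy \eqref{eq:growth} with the same constant.

\begin{definition}[Reflectionless measure]
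A measure $\mu$ satisfying \eqref{eq:growth} is reflectionless if
\begin{equation}\label{eq:def}
 \lim_{\eps\downarrow0}\int\Bigl(\int K_\eps(x-y)f(x)\dd\mu(x)\Bigr)\dd\mu(y)=0
\end{equation}
for every compactly supported Lipschitz function $f$ with $\int f\dd\mu=0$.
\end{definition}

The inner integral is $O(|y|^{-n-1})$, so the outer one converges. By antisymmetrization, the limit is, up to sign, the pairing of the Riesz transform of $f\mu$ with $1$ used in \cite{JN1}.

\begin{assumption}[Standing hypotheses]
Throughout, $2\le n<d$, and $\mu$ is a nonzero reflectionless measure satisfying \eqref{eq:growth}.
\end{assumption}

We use chains with coefficients in $\mathbb Z_2$. A countably $k$-rectifiable Borel set $N$ of locally finite $\Hh^k$-measure defines a chain $[N]$. Its mass is $\Hh^k(N)$, and addition of chains is symmetric difference.

\begin{definition}[Classes of measures and dimensions]
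The measure $\mu$ is \emph{conical} about $x$ if $\mu_{x,r}$ does not depend on $r$. It is \emph{rectifiable} if $\mu=\theta\Hh^n\llcorner M$, where the \emph{carrier} $M$ is countably $n$-rectifiable and $\theta>0$ on $M$. The carrier is \emph{without boundary} if it has locally finite $\Hh^n$-measure and $\partial[M]=0$. The pair $(n,d)$ is \emph{admissible} if
\[
 d\le11\qquad\text{or}\qquad\min\{n,d-n\}\le3 .
\]
\end{definition}

We need the following standard facts; see \cite{Fl}, \cite[3.2 and 4.2.26]{Fe} and \cite{DH}.
\begin{enumerate}[label=(F\arabic*)]
\item If $\partial[N]=[N']$ and $f$ is Lipschitz, then for a.e.\ $\lambda$
\[
 \partial[N\cap\{f<\lambda\}]=[N'\cap\{f<\lambda\}]+[N\cap\{f=\lambda\}].
\]
Moreover, $\int\Hh^{k-1}(A\cap\{f=\lambda\})\dd\lambda=\int_A|\nabla^Nf|\dd\Hh^k$ for Borel sets $A\subset N$.
\item A compactly supported rectifiable $(n-1)$-cycle of mass $b$ bounds a compactly supported rectifiable chain of mass at most $Cb^{n/(n-1)}$.
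\item A compactly supported rectifiable $n$-cycle in $\R^d$ bounds a compactly supported rectifiable chain of least mass. The same holds for rectifiable $(n-1)$-cycles in $\Sp$, with fillings in $\Sp$.
\item At $\Hh^k$-a.e.\ point of $N$, the set $N$ agrees with a $C^1$ submanifold up to a set of $k$-density zero.
\end{enumerate}

\section{The potential and its uniform estimates}\label{sec:potential}

The growth condition gives
\begin{equation}\label{eq:tails}
 \int_{B_r(x)}|x-y|^{1-n}\dd\mu(y)\le Cr,\qquad
 \int_{B_r(x)^c}|x-y|^{-n-1}\dd\mu(y)\le \frac Cr .
\end{equation}
The kernels satisfy $|DK_\eps|\le C(|x|+\eps)^{-n-1}$ and
\begin{equation}\label{eq:kernels}
 |G_\eps-G|+|x|\,|K_\eps-K|\le C\min\{|x|^{1-n},\eps^2|x|^{-n-1}\}.
\end{equation}
For every $(n+1)$-dimensional linear subspace $\Pi$, differentiation gives
\begin{equation}\label{eq:psh}
 \diver_\Pi K_\eps(x)=(n+1)\frac{\dist(x,\Pi)^2+\eps^2}{(|x|^2+\eps^2)^{(n+3)/2}} .
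\end{equation}

Fix a continuous function $\eta$ that vanishes near $0$ and equals $1$ outside $B_1$, and set
\[
 P_\eps(x):=\int\Bigl(G_\eps(x-y)-\eta(y)\bigl[G(y)-x\cdot K(y)\bigr]\Bigr)\dd\mu(y),\qquad\eps\ge0.
\]
The integral converges by Taylor's formula and \eqref{eq:tails}. For $\eps>0$ the function $P_\eps$ is smooth, $|P_\eps-P_0|\le C\eps$, and $D^2P_\eps=DK_\eps*\mu$ is bounded by $C/\eps$.

\begin{lemma}[The potential]\label{lem:potential}
There is a unique $v\in\R^d$ such that $\Phi_\eps(x):=P_\eps(x)-v\cdot x$ satisfies
\begin{equation}\label{eq:weak}
 \int f\,\nabla\Phi_\eps\dd\mu=\frac12\iint\bigl(f(x)-f(y)\bigr)(K_\eps-K)(x-y)\dd\mu(x)\dd\mu(y)
\end{equation}
for all $\eps>0$ and all compactly supported Lipschitz $f$. Both sides tend to zero as $\eps\downarrow0$. Moreover, $|\nabla\Phi_\eps|\le C$ on $\R^d$, so that $\Phi:=\Phi_0$ is Lipschitz.
\end{lemma}

\begin{remark}\label{rem:covariance}
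We call $\Phi$ the potential of $\mu$, and we allow one constant to be added to all the $\Phi_\eps$. Up to this constant the family is determined by \eqref{eq:weak} and the relations $D^2\Phi_\eps=DK_\eps*\mu$ and $\Phi_\eps-\Phi=(G_\eps-G)*\mu$. Hence the family belonging to $\mu_{x,r}$ is $r^{-1}(\Phi_{r\eps}(x+r\,\cdot)-\Phi(x))$. For a flat measure $\theta\Hh^n\llcorner V$, integration gives
\begin{equation}\label{eq:flat}
 \Phi_\eps=c_n\theta\bigl(\dist(\cdot,V)^2+\eps^2\bigr)^{1/2},\qquad c_n:=\int_{\R^n}(1+|y|^2)^{-(n+1)/2}\dd y .
\end{equation}
\end{remark}

\begin{proof}
Since the kernels are odd,
\[
 \int f(\nabla P_\eps-\nabla P_\delta)\dd\mu=\frac12\iint\bigl(f(x)-f(y)\bigr)(K_\eps-K_\delta)(x-y)\dd\mu\dd\mu .
\]
By \eqref{eq:tails}, \eqref{eq:kernels} and dominated convergence, $\Lambda(f):=\lim_{\delta\downarrow0}\int f\nabla P_\delta\dd\mu$ exists. By Fubini's theorem, \eqref{eq:def} says exactly that $\Lambda(f)=0$ whenever $\int f\dd\mu=0$. Equivalently, $\Lambda(f)=v\int f\dd\mu$ for a unique $v$. This proves the first two assertions.

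The gradient bound is the Cotlar-type estimate of \cite{JN1}, and we include the proof. Fix $x$ and $\eps$. Let $r$ be the smallest radius of the form $2^j\eps$, $j\ge0$, with $0<\mu(B_{2r}(x))\le2^{n+1}\mu(B_r(x))$. It exists by \eqref{eq:growth}. Choose a $1/r$-Lipschitz function $f$ with $\mathbf 1_{B_r(x)}\le f\le\mathbf 1_{B_{2r}(x)}$. Then \eqref{eq:weak} gives
\[
 \Bigl|\int f\nabla\Phi_r\dd\mu\Bigr|\le C\mu(B_{2r}(x))\le C\int f\dd\mu .
\]
As $|D^2\Phi_r|\le C/r$, we obtain $|\nabla\Phi_r(x)|\le C$. By the choice of $r$, the radii $\rho=2^i\eps\le r$ satisfy $\mu(B_\rho(x))\le(\rho/r)^{n+1}C_0r^n$. Therefore
\[
 |\nabla\Phi_\eps(x)-\nabla\Phi_r(x)|\le\int|K_\eps-K_r|(x-y)\dd\mu(y)\le C+C\sum_\rho\frac{\mu(B_\rho(x))}{\rho^n}\le C .\qedhere
\]
\end{proof}

\begin{lemma}[Weak limits]\label{lem:limits}
Let $\mu_j$ be reflectionless measures with a common growth constant that converge vaguely to $\nu\ne0$. Then $\nu$ is reflectionless. If all potentials are normalized by $\Phi(0)=0$, then they converge locally uniformly to that of $\nu$, and so do the gradients $\nabla\Phi_\eps$ for each $\eps>0$.
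\end{lemma}

\begin{proof}
By \eqref{eq:tails}, the contributions of the diagonal and of infinity to the integrals above are small uniformly in $j$. Hence $P_\eps$, $\nabla P_\eps$ for $\eps>0$, and the right-hand side of \eqref{eq:weak} converge. Applying \eqref{eq:weak} to one $f$ with $\int f\dd\nu>0$ shows that the vectors $v_j$ converge. Thus \eqref{eq:weak} holds for $\nu$, and it implies \eqref{eq:def}.
\end{proof}

\begin{lemma}[The potential on a rectifiable carrier]\label{lem:rect}
Let $\mu=\theta\Hh^n\llcorner M$ be rectifiable. For $\Hh^n$-a.e.\ $x\in M$, with approximate tangent space $T_x$, we have $\nabla\Phi_r(x)\to0$ and
\begin{equation}\label{eq:blowup}
 \frac{\Phi(x+r\,\cdot)-\Phi(x)}{r}\longrightarrow c_n\theta(x)\dist(\cdot,T_x)\quad\text{locally uniformly}
\end{equation}
as $r\downarrow0$. In particular, $\nabla^M\Phi=0$ a.e.\ on $M$.
\end{lemma}

\begin{proof}
At almost every point $\mu_{x,r}\to\theta(x)\Hh^n\llcorner T_x$. Apply Lemma~\ref{lem:limits} and Remark~\ref{rem:covariance}.
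\end{proof}

\section{Positivity of a scale-invariant quadratic form}\label{sec:form}

We identify $\R^d\setminus\{0\}$ with the cylinder $\R\times\Sp$, and write
\[
 y=e^t\omega,\qquad z=e^{t'}\omega',\qquad u=t-t',\qquad \dd m:=|y|^{-n}\dd\mu .
\]
Rescaling $\mu$ about the origin translates $m$ in $t$. By \eqref{eq:growth},
\begin{equation}\label{eq:mgrowth}
 m(B)\le Cr^n\quad\text{for every ball $B$ of the cylinder of radius }r\le1 .
\end{equation}
Define
\[
 g:=e^{-u}\bigl[G(e^u\omega-\omega')-G(\omega')\bigr],\qquad \kappa:=\partial_ug,\qquad q(u):=\tfrac12\bigl(\kappa(u)+\kappa(-u)\bigr).
\]
These functions depend only on $u$ and $\omega\cdot\omega'$, and we suppress the second argument. By homogeneity,
\begin{equation}\label{eq:kappa}
 \frac{y\cdot K(y-z)-G(y-z)+G(z)}{|y|^{n+1}}=\frac{\kappa(u)}{|y|^n|z|^n}.
\end{equation}
Taylor's formula gives $g=-\omega\cdot\omega'+O(e^u)$ as $u\to-\infty$, while $g=O(e^{-u})$ as $u\to+\infty$. With $\delta:=|u|+|\omega-\omega'|$ we also have
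\begin{equation}\label{eq:kbounds}
 |\kappa|\le Ce^{-|u|}\quad(|u|\ge1),\qquad |\kappa|\le C\delta^{-n},\quad |q|\le C\delta^{1-n}\quad(|u|\le1).
\end{equation}
The last bound holds because symmetrizing the most singular term of \eqref{eq:kappa} produces $(K(y)-K(z))\cdot K(y-z)$. Hence
\[
 \Q(m):=\iint q\dd m\dd m
\]
converges absolutely for every compactly supported measure $m$ satisfying \eqref{eq:mgrowth}.

The multipliers of $\Q$ will be expressed through
\[
 \lambda_\ell(\zeta):=\frac{\Gamma\bigl(\frac{\ell-\zeta}2\bigr)\,\Gamma\bigl(\frac{\ell+\zeta+n-1}2\bigr)}
 {\Gamma\bigl(\frac{\ell+\zeta+d}2\bigr)\,\Gamma\bigl(\frac{\ell-\zeta+d-n+1}2\bigr)},\qquad \ell=0,1,2,\dots
\]

\begin{lemma}[Sign of the multipliers]\label{lem:phase}
If $(n,d)$ is admissible, then $\tau\operatorname{Im}\lambda_\ell(1+i\tau)>0$ for all $\ell\ge0$ and all real $\tau\ne0$.
\end{lemma}

This is the only source of the restriction on the dimensions. The proof is in Appendix~\ref{sec:appendix}.

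Let $Y$ be a spherical harmonic, and let $b$ be a function on $\R$ with $\widehat b\in C_c^\infty(\R\setminus\{0\})$. For a measure satisfying \eqref{eq:mgrowth}, put
\[
 m_{b,Y}(s):=\int b(s-t)Y(\omega)\dd m(t,\omega).
\]
This function is bounded and Lipschitz. \emph{If all the $m_{b,Y}$ vanish, then $m$ is invariant under translations in $t$.} Indeed, the $t$-marginal of $Ym$ then has Fourier transform supported at $0$, so it is a polynomial. Its mass on unit intervals is bounded, so it is constant.

\begin{proposition}[Coercivity]\label{prop:coercive}
Let $(n,d)$ be admissible. For all $b,Y$ as above there is $C_{b,Y}>0$ such that
\[
 \|m_{b,Y}\|_{L^2(\R)}^2\le C_{b,Y}\,\Q(m)
\]
for every compactly supported measure $m$ satisfying \eqref{eq:mgrowth}.
\end{proposition}

\begin{proof}
\emph{Step 1: the multipliers.}
Let $Y$ have degree $\ell$. The classical formula for Riesz potentials of homogeneous functions (see, e.g., \cite{DKK}) states that
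\begin{equation}\label{eq:riesz}
 \int_{\R^d}G(\omega-z)\,|z|^{\zeta+n-1-d}\,Y(z/|z|)\dd z=-\gamma\lambda_\ell(\zeta)Y(\omega),\qquad 1-n<\operatorname{Re}\zeta<0,
\end{equation}
where $\gamma=\gamma(d,n)>0$. With $z=e^{-u}\omega'$, the left-hand side is
\[
 \iint e^{-\zeta u}G(e^u\omega-\omega')Y(\omega')\dd u\dd\omega'.
\]
Subtract the constant $G(\omega')$ from $G(e^u\omega-\omega')$ on $\{u<0\}$. The resulting integral is holomorphic for $1-n<\operatorname{Re}\zeta<1$. The subtracted term contains the factor $\int_{-\infty}^0e^{-\zeta u}\dd u=-1/\zeta$, whose continuation to $\operatorname{Re}\zeta>0$ is $-\int_0^\infty e^{-\zeta u}\dd u$. Let $g_\ell(u)$ and $\kappa_\ell(u)$ denote the Funk--Hecke eigenvalues of $g$ and $\kappa$ on harmonics of degree $\ell$. We have shown that
\[
 \int g_\ell(u)e^{(1-\zeta)u}\dd u=-\gamma\lambda_\ell(\zeta),\qquad0<\operatorname{Re}\zeta<1 .
\]
Since $n<d$, the kernel $\kappa$ is integrable on the cylinder. Integration by parts gives
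\[
 \int\kappa_\ell(u)e^{(1-\zeta)u}\dd u=-\gamma(\zeta-1)\lambda_\ell(\zeta).
\]
By \eqref{eq:kbounds} this extends to $0<\operatorname{Re}\zeta<2$. Taking $\zeta=1+i\tau$, we find
\[
 \operatorname{Re}\widehat{\kappa_\ell}(\tau)=\gamma\,\tau\operatorname{Im}\lambda_\ell(1+i\tau)>0,\qquad\tau\ne0 .
\]

\emph{Step 2: Plancherel's theorem.}
Suppose first that $m$ has a smooth density. Let $m_Y(t)$ be its coefficients in a real orthonormal basis of spherical harmonics. Then
\[
 \Q(m)=\frac1{2\pi}\sum_Y\int\operatorname{Re}\widehat{\kappa_{\deg Y}}(\tau)\,|\widehat{m_Y}(\tau)|^2\dd\tau .
\]
All terms are nonnegative, and each multiplier has a positive lower bound on $\supp\widehat b$. This proves the inequality.

For general $m$, average over the group $\R\times SO(d)$ against a smooth approximate identity. This gives smooth densities that satisfy \eqref{eq:mgrowth} and converge weakly to $m$. By the bound $|q|\le C\delta^{1-n}$, the values of $\Q$ converge. Fatou's lemma finishes the proof.
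\end{proof}

\section{Rigidity at a minimum of the potential}\label{sec:minimum}

\begin{theorem}[Flatness criterion]\label{thm:criterion}
Let $(n,d)$ be admissible. Then $\mu$ is flat if and only if the restriction of $\Phi$ to $\supp\mu$ attains its minimum.
\end{theorem}

\begin{remark}
No rectifiability and no lower bound on the density are assumed here.
\end{remark}

\begin{proof}
Necessity follows from \eqref{eq:flat}. For the converse we may assume that $0\in\supp\mu$, that $\Phi(0)=0$, and that $\Phi\ge0$ on $\supp\mu$.

\smallskip\noindent\emph{Step 1: a localized identity.}
The operator $F\mapsto y\cdot\nabla F-F+F(0)$ annihilates affine functions. Hence
\[
 y\cdot\nabla\Phi_\eps(y)-\Phi_\eps(y)+\Phi_\eps(0)=\int\bigl[y\cdot K_\eps(y-z)-G_\eps(y-z)+G_\eps(z)\bigr]\dd\mu(z).
\]
Let $h$ be a compactly supported Lipschitz function on $\R$. Multiply by $h(\log|y|)|y|^{-n-1}$, integrate against $\mu$, and symmetrize the right-hand side in $y,z$. Uniformly in $\eps$, the symmetrized integrand is $O(|y-z|^{1-n})$ near the diagonal. For $\log|y|\in\supp h$, it is $O(|z|^{1-n})$ near $z=0$ and $O(|z|^{-n-1})$ at infinity. We may therefore let $\eps\downarrow0$. The gradient term on the left disappears by Lemma~\ref{lem:potential}, and \eqref{eq:kappa} gives
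\[
 -\int h\,e^{-t}\Phi\dd m=\frac12\iint\bigl[h(t)\kappa(u)+h(t')\kappa(-u)\bigr]\dd m\dd m .
\]
For $h=\chi^2$ this can be rearranged as
\begin{equation}\label{eq:identity}
 \Q(\chi m)+\int\chi^2e^{-t}\Phi\dd m=-E(\chi)-B(\chi^2;m),
\end{equation}
where
\[
 E(\chi):=\frac12\iint\bigl(\chi(t)-\chi(t')\bigr)^2q\dd m\dd m,\qquad
 B(h;m):=\frac12\iint\bigl(h(t)-h(t')\bigr)\kappa(u)\dd m\dd m .
\]
Both terms on the left of \eqref{eq:identity} are nonnegative when $\chi\ge0$.

\smallskip\noindent\emph{Step 2: the limits at zero and at infinity are conical.}
For $A,L\ge1$, let $\chi$ equal $1$ on $[-A,A]$, vanish outside $[-A-L,A+L]$, and be affine in between. Write $[t,t']$ for the interval with endpoints $t,t'$. By \eqref{eq:mgrowth} and \eqref{eq:kbounds}, every unit interval $I$ satisfies
\[
 \iint\bigl|I\cap[t,t']\bigr|\,(1+|u|)\,|\kappa(u)|\dd m\dd m\le C .
\]
The derivative $\chi'$ is bounded by $1/L$ and is supported in $O(L)$ unit intervals. Consequently,
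\begin{equation}\label{eq:errors}
 |B(\chi^2;m)|\le C,\qquad |E(\chi)|\le C/L .
\end{equation}
Let $A\to\infty$ in \eqref{eq:identity}. Proposition~\ref{prop:coercive} and Fatou's lemma show that
\begin{equation}\label{eq:finite}
 \int e^{-t}\Phi\dd m<\infty,\qquad m_{b,Y}\in L^2(\R)\quad\text{for all }b,Y .
\end{equation}
Since $m_{b,Y}$ is Lipschitz, it tends to zero at $\pm\infty$. Thus every vague limit $m^*$ of translates of $m$, with shifts tending to $\pm\infty$, is translation invariant. We write it as $m^*=\dd t\otimes\sigma$.

\smallskip\noindent\emph{Step 3: the boundary term vanishes on these limits.}
Let $h$ be Lipschitz, with $h'$ compactly supported. We claim that $B(h;m^*)=0$. We may assume $\sigma\ne0$. Let $\nu$ be the conical measure corresponding to $m^*$. By Lemma~\ref{lem:limits} it is reflectionless. Its potential $\Psi$, normalized by $\Psi(0)=0$, is a locally uniform limit of rescalings of $\Phi$.

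By Remark~\ref{rem:covariance}, $\Psi_{r\eps}(ry)=r\Psi_\eps(y)$. This has two consequences. First, $\Psi$ is $1$-homogeneous, so the vanishing of the tails of the integral in \eqref{eq:finite} gives $\int\Psi\dd\sigma=0$. Second,
\[
 0=\nabla\Psi_2(0)-\nabla\Psi_1(0)=\int(K_1-K_2)\dd\nu=c\int\omega\dd\sigma(\omega).
\]

The measure $\sigma$ has no atoms, by \eqref{eq:mgrowth} and $n\ge2$. For $\omega\ne\omega'$, the function $g_0:=g+(\omega\cdot\omega')\mathbf 1_{\{u<0\}}$ decays exponentially at both ends, and its only jump is at $u=0$. Hence $\int u\kappa\dd u=-\int g_0\dd u$. Since $\int(h(t'+u)-h(t'))\dd t'=u\int h'$, we obtain
\[
 B(h;m^*)=-\frac12\Bigl(\int h'\Bigr)\iiint g_0\dd u\dd\sigma(\omega')\dd\sigma(\omega).
\]
The two inner integrals equal
\[
 \int\bigl[G(\omega-z)-G(z)+\omega\cdot K(z)\mathbf 1_{\{|z|>1\}}\bigr]\dd\nu(z)=\Psi(\omega)+p\cdot\omega
\]
for some vector $p$. Both terms have zero integral against $\sigma$, which proves the claim.

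\smallskip\noindent\emph{Step 4: conclusion.}
Fix $L$. We can write $\chi^2(t)=h_-(t+A)+h_+(t-A)-1$, where $h_\pm$ are as in Step~3 and do not depend on $A$. By \eqref{eq:kbounds}, the functionals $B(h_\pm;\cdot)$ are vaguely continuous on the compact set of measures satisfying \eqref{eq:mgrowth}. Steps 2 and 3 therefore give $B(\chi^2;m)\to0$ as $A\to\infty$. By \eqref{eq:identity} and \eqref{eq:errors},
\[
 C_{b,Y}^{-1}\|m_{b,Y}\|_{L^2}^2+\int e^{-t}\Phi\dd m\le\frac CL .
\]
Letting $L\to\infty$, we find that $\mu$ is conical about $0$ and that $\Phi=0$ on $\supp\mu$.

Every point $x$ of the support is now a minimum point, so $\mu$ is conical about $x$. Composing the dilation by $2$ about $0$ with the dilation by $1/2$ about $x$ shows that $\mu$ is invariant under translation by $x/2$. It follows that the cone $\supp\mu$ is a linear subspace and that $\mu$ is a multiple of Lebesgue measure on it. Since $\mu$ is homogeneous of degree $n$, the subspace has dimension $n$.
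\end{proof}

\section{Flatness of reflectionless surfaces}\label{sec:surfaces}

On a rectifiable carrier the potential has zero tangential gradient. It could nevertheless take different values on infinitely many components and have no minimum. We exclude this for carriers without boundary by showing that each level occupies a definite fraction of every large ball. The next two propositions hold in all dimensions.

\begin{proposition}[Comparison with closed surfaces]\label{prop:comparison}
Let $\mu=\theta\Hh^n\llcorner M$ be rectifiable. For every compactly supported rectifiable $n$-cycle $[N]$,
\[
 \mu(N)\le C\,\Hh^n(N\setminus M).
\]
\end{proposition}

\begin{proof}
By (F3), there is a chain $[\Sigma]$ of least mass with $\partial[\Sigma]=[N]$. Let $X$ be a smooth vector field. Push $[\Sigma]$ forward by $\mathrm{id}+sX$, and add the chain swept out by $N$ during the deformation. The result has boundary $[N]$, and the added mass is at most $|s|\int_N|X|\dd\Hh^n+O(s^2)$. Minimality gives
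\[
 \int_\Sigma\diver_\Sigma X\dd\Hh^{n+1}\le\int_N|X|\dd\Hh^n .
\]
Take $X=\nabla\Phi_\eps$. By \eqref{eq:psh}, $\diver_\Pi K_\eps\ge c\,\eps^{-n-1}\mathbf 1_{B_\eps}$ for every $\Pi$. Hence, by Fubini's theorem,
\begin{equation}\label{eq:flux}
 c\int\frac{\Hh^{n+1}(\Sigma\cap B_\eps(y))}{\eps^{n+1}}\dd\mu(y)\le\int_N|\nabla\Phi_\eps|\dd\Hh^n .
\end{equation}
By Lemmas~\ref{lem:potential} and~\ref{lem:rect}, the upper limit of the right-hand side as $\eps\downarrow0$ is at most $C\Hh^n(N\setminus M)$.

For the left-hand side we use the local flat seminorm
\[
 \mathcal F(T):=\inf\{\|R\|(B_1)+\|S\|(B_1):T=R+\partial S\},
\]
where $\|\cdot\|$ denotes the mass measure. It has a value $c_0(d,n)>0$ on every $n$-plane through $0$, by lower semicontinuity of mass. By (F4), at $\Hh^n$-a.e.\ $y\in N$ the chains $[(N-y)/\eps]$ converge in $\mathcal F$ to such a plane. They are the boundaries of $[(\Sigma-y)/\eps]$. So at these points the integrand on the left of \eqref{eq:flux} has lower limit at least $c_0$. Fatou's lemma completes the proof.
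\end{proof}

\begin{proposition}[Finitely many levels]\label{prop:levels}
Let $\mu=\theta\Hh^n\llcorner M$ be rectifiable, with $M$ without boundary and $\theta\ge\theta_0>0$. Then $\Phi$ takes finitely many values on $\supp\mu$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $\theta_0$.

\smallskip\noindent\emph{Step 1: cycles contained in $M$ are large.}
Let $M'\subset M$ satisfy $\Hh^n(M')>0$ and $\partial[M']=0$, and put $V(r):=\Hh^n(M'\cap B_r)$. By (F1), for a.e.\ $r$ the cycle $\partial[M'\cap B_r]$ has mass at most $V'(r)$. By (F2) it bounds a compactly supported chain $[Z]$ with $\Hh^n(Z)\le CV'(r)^{n/(n-1)}$. Apply Proposition~\ref{prop:comparison} to $N:=(M'\cap B_r)\triangle Z$. As $N\setminus M\subset Z$,
\[
 \theta_0\bigl(V(r)-\Hh^n(Z)\bigr)\le\mu(N)\le C\Hh^n(Z).
\]
Thus $V\le C(V')^{n/(n-1)}$, that is, $(V^{1/n})'\ge c$ a.e.\ on $\{V>0\}$. Since $V$ is nondecreasing, $\liminf_{r\to\infty}r^{-n}V(r)\ge c$. On the other hand, $\Hh^n(M\cap B_r)\le C_0r^n/\theta_0$. So there is $J<\infty$ such that $M$ contains at most $J$ pairwise disjoint sets $M'$ of this kind.

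\smallskip\noindent\emph{Step 2: cutting along the potential.}
By Lemma~\ref{lem:rect} and (F1), $[M\cap\{\Phi<\lambda\}]$ is a cycle for a.e.\ $\lambda$. Suppose that $\Phi$ takes $J+1$ distinct values on $\supp\mu$, and separate them by such levels $\lambda$. This divides $M$ into $J+1$ disjoint cycles. Each has positive measure because $\Phi$ is continuous. This contradicts Step~1.
\end{proof}

\begin{theorem}[Bernstein theorem]\label{thm:main}
Let $2\le n<d$, with $d\le11$ or $\min\{n,d-n\}\le3$. Let $\mu$ be a nonzero reflectionless measure satisfying \eqref{eq:growth}. Then $\mu$ is flat in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu=\theta\Hh^n\llcorner M$ is rectifiable, $\inf\theta>0$, and $M$ is without boundary;
\item $\mu=\theta\Hh^n\llcorner M$, where $\theta>0$ a.e.\ on $M$, and $M$ is a finite union of connected sets, each locally bi-Lipschitz equivalent to an open ball of $\R^n$;
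\item $\mu$ is conical about some point.
\end{enumerate}
\end{theorem}

\begin{remark}
In (i) the carrier may be singular, nonorientable, and have infinitely many components. In (ii) the pieces may cross and may have edges, and the density need not be bounded below. Entire Lipschitz graphs of any slope satisfy the geometric hypotheses of both cases.

If $\mu$ is Ahlfors regular and reflectionless, its Riesz transform is bounded on $L^2(\mu)$ by the $T(1)$ theorem. By \cite{NTV,OAI}, $\mu$ is then rectifiable, and its density is bounded below. For the question of Jaye and Nazarov, the only additional geometric hypothesis in (i) is therefore the absence of boundary. We do not use this fact in the proofs.
\end{remark}

\begin{proof}
By Theorem~\ref{thm:criterion}, it suffices to show that $\Phi$ takes finitely many values on $\supp\mu$. In case (i) this is Proposition~\ref{prop:levels}.

In case (ii), the composition of $\Phi$ with a bi-Lipschitz chart is Lipschitz and has zero derivative a.e., by Lemma~\ref{lem:rect}. So $\Phi$ is constant on each piece, and hence on its closure. These closures cover $\supp\mu$.

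In case (iii), put the vertex at $0$ and normalize $\Phi(0)=0$. Then $\Phi_{r\eps}(ry)=r\Phi_\eps(y)$, and Euler's identity gives $y\cdot\nabla\Phi_\eps=\Phi_\eps-\eps\partial_\eps\Phi_\eps$. Here
\[
 0\le\partial_\eps\Phi_\eps(y)=\int\frac{\eps\dd\mu(z)}{(|y-z|^2+\eps^2)^{(n+1)/2}}\le C .
\]
Thus $y\cdot\nabla\Phi_\eps\to\Phi$ uniformly. Lemma~\ref{lem:potential} now gives $\int f\Phi\dd\mu=0$ for every compactly supported Lipschitz $f$. Hence $\Phi=0$ on $\supp\mu$.
\end{proof}

\section{Cones in arbitrary dimension and codimension}\label{sec:cones}

\begin{theorem}[Flatness of cones]\label{thm:cones}
Let $2\le n<d$ be arbitrary. If $\mu$ is conical and rectifiable, and its carrier $M$ is without boundary, then $\mu$ is flat.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}(iii) in $\R^{n+1}$, it suffices to show that $\supp\mu$ lies in an $(n+1)$-plane. So assume $d\ge n+2$, and put the vertex at $0$. We may take $M$ to be a cone. The last paragraph of the preceding proof does not use admissibility. Hence $\Phi$ is $1$-homogeneous and vanishes on $\supp\mu$. In particular, it is smooth near
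\[
 U:=\{\omega\in\Sp:\Phi(\omega)>0\}.
\]
By (F1), the link $[M\cap\Sp]$ is a rectifiable cycle. By (F3), it bounds an $n$-dimensional chain $[S]$ of least mass in $\Sp$. The cone $\Sigma$ over $S$ satisfies $\partial[\Sigma]=[M]$. For a.e.\ $\omega\in S$, let $e_1,\dots,e_n$ be an orthonormal basis of the tangent space of $S$, and put $\Pi_\omega:=\operatorname{span}(\omega,e_1,\dots,e_n)$.

\smallskip\noindent\emph{Step 1: $\Hh^n(S\cap U)>0$.}
Otherwise we may assume $\Sigma\subset\{\Phi\le0\}$. Choose $x\in M\cap\supp\mu$ at which \eqref{eq:blowup} and (F4) hold. For small $r$, the set $\{\Phi\le0\}\cap\overline{B_r(x)}$ lies within distance $r/4$ of $x+T_x$. For a.e.\ such $r$,
\[
 \partial[\Sigma\cap B_r(x)]=[M\cap B_r(x)]+[\Sigma\cap\partial B_r(x)].
\]
Project this identity orthogonally onto $x+T_x$. The left-hand side is mapped to zero, because an $(n+1)$-chain in an $n$-plane vanishes. The last term is mapped outside $B_{r/2}(x)$. By (F4), inside $B_{r/2}(x)$ the image of $[M\cap B_r(x)]$ differs from the full disc by mass $o(r^n)$. This is a contradiction.

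\smallskip\noindent\emph{Step 2: the second variation.}
For $f\in C_c^\infty(U)$ and a unit vector $a$, consider the maps
\[
 \omega\longmapsto\frac{F(\omega)}{|F(\omega)|},\qquad F(\omega):=\omega+sf(\omega)a .
\]
For small $s$ they are diffeomorphisms of $\Sp$ that fix the link. Their Jacobian along $S$ is $|F\wedge\partial_1F\wedge\dots\wedge\partial_nF|/|F|^{n+1}$. Put $w:=f\omega+\nabla^Sf$. The numerator is the Jacobian on $\Pi_\omega$ of the linear map $\xi\mapsto\xi+s(w\cdot\xi)a$. With $a^\perp$ the component of $a$ orthogonal to $\Pi_\omega$, the Jacobian is therefore
\[
 \frac{\bigl[(1+s\,w\cdot a)^2+s^2|w|^2|a^\perp|^2\bigr]^{1/2}}{\bigl(1+2sf\,a\cdot\omega+s^2f^2\bigr)^{(n+1)/2}} .
\]
Its coefficient of $s^2$ is
\[
 \tfrac12|w|^2|a^\perp|^2-(n+1)f(w\cdot a)(\omega\cdot a)-\tfrac{n+1}2f^2+\tfrac{(n+1)(n+3)}2f^2(\omega\cdot a)^2 .
\]
By minimality, this has nonnegative integral over $S$. Its sum over an orthonormal basis of vectors $a$ is
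\[
 \tfrac12(d-n-1)\bigl(|w|^2-(n+1)f^2\bigr)=\tfrac12(d-n-1)\bigl(|\nabla^Sf|^2-nf^2\bigr).
\]
Take $f=\beta_j(\Phi)$, where $\beta_j$ is smooth, vanishes on $(-\infty,1/j]$, and $0\le\beta_j'\uparrow\mathbf 1_{(0,\infty)}$. In the limit,
\begin{equation}\label{eq:stable}
 \int_{S\cap U}\bigl(|\nabla^S\Phi|^2-n\Phi^2\bigr)\dd\Hh^n\ge0 .
\end{equation}

\smallskip\noindent\emph{Step 3: the first variation.}
With the same $f$, the field $X:=f(\nabla\Phi-\Phi\omega)$ is tangent to $\Sp$ and compactly supported in $U$. Therefore $\int_S\diver_SX\dd\Hh^n=0$. Homogeneity gives $D^2\Phi(\omega,\omega)=0$, so by \eqref{eq:psh}
\[
 \diver_SX=\nabla^Sf\cdot\nabla^S\Phi-nf\Phi+fD,\qquad
 D(\omega):=(n+1)\int\frac{\dist(z,\Pi_\omega)^2}{|\omega-z|^{n+3}}\dd\mu(z).
\]
Let $j\to\infty$, using monotone convergence for the last term. Together with \eqref{eq:stable}, this gives $\int_{S\cap U}\Phi D\dd\Hh^n\le0$. By Step~1, $D(\omega)=0$ for some $\omega$. Hence $\supp\mu\subset\Pi_\omega$.
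\end{proof}

\section{Summary and remaining cases}\label{sec:summary}

Table~\ref{tab:summary} collects the results. Two obstacles separate them from a complete classification.

The first is a potential without a minimum on the support. In admissible dimensions, every nonflat reflectionless measure would have such a potential. If it were rectifiable with density bounded below, its carrier would have nonzero boundary and infinitely many levels of $\Phi$. We have not excluded this.

The second is that Lemma~\ref{lem:phase} does not hold in all dimensions. With $\psi=\Gamma'/\Gamma$, the case $\ell=0$, $\tau\to0$ requires
\[
 \psi\bigl(\tfrac n2\bigr)+\psi\bigl(\tfrac{d-n}2\bigr)\le\psi\bigl(\tfrac32\bigr)+\psi\bigl(\tfrac{d+1}2\bigr),
\]
and this fails for $(n,d)=(6,12)$. By Theorem~\ref{thm:cones}, this failure does not produce a conical counterexample without boundary.

\begin{table}[htbp]
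\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Hypothesis that forces flatness}&\textbf{Dimensions}&\textbf{Result}\\
\midrule
$\Phi|_{\supp\mu}$ attains its minimum&admissible&Thm.~\ref{thm:criterion}\\
Rectifiable, without boundary, density bounded below&admissible&Thm.~\ref{thm:main}(i)\\
Positive density on finitely many connected Lipschitz pieces&admissible&Thm.~\ref{thm:main}(ii)\\
Conical&admissible&Thm.~\ref{thm:main}(iii)\\
Conical, rectifiable, without boundary&all&Thm.~\ref{thm:cones}\\
\bottomrule
\end{tabular}
\caption{Flatness of reflectionless measures. Admissible means $d\le11$ or $\min\{n,d-n\}\le3$.}
\label{tab:summary}
\end{table}

\begin{thebibliography}{99}\small
\bibitem{CLL} L.~Chen, H.~Liu, and H.~Liu, \emph{Rigidity of reflectionless Riesz measures and Sobolev estimates for Riesz transforms on Lipschitz graphs}, arXiv:2609.32179 (2026).
\bibitem{DH} T.~De Pauw and R.~Hardt, \emph{Rectifiable and flat $G$ chains in a metric space}, Amer. J. Math. 134 (2012).
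\bibitem{DKK} B.~Dyda, A.~Kuznetsov, and M.~Kwa\'snicki, \emph{Fractional Laplace operator and Meijer G-function}, Constr. Approx. 45 (2017).
\bibitem{Ei} S.~Eilertsen, \emph{On weighted positivity and the Wiener regularity of a boundary point for the fractional Laplacian}, Ark. Mat. 38 (2000).
\bibitem{Fe} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Fl} W.~H. Fleming, \emph{Flat chains over a finite coefficient group}, Trans. Amer. Math. Soc. 121 (1966).
\bibitem{FHS} M.~Fornasier, H.~Huang, and L.~Sun, \emph{The nonlocal attraction-repulsion transport equation with power kernels}, arXiv:2607.04424 (2026).
\bibitem{HL} F.~R. Harvey and H.~B. Lawson, \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. 62 (2013).
\bibitem{JN0} B.~Jaye and F.~Nazarov, \emph{Reflectionless measures and the Mattila--Melnikov--Verdera uniform rectifiability theorem}, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014.
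\bibitem{JN1} B.~Jaye and F.~Nazarov, \emph{Reflectionless measures for Calder\'on--Zygmund operators I: general theory}, J. Anal. Math. 135 (2018).
\bibitem{JN2} B.~Jaye and F.~Nazarov, \emph{Reflectionless measures for Calder\'on--Zygmund operators II: Wolff potentials and rectifiability}, J. Eur. Math. Soc. 21 (2019).
\bibitem{LO} H.~B. Lawson and R.~Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. 139 (1977).
\bibitem{LS} H.~B. Lawson and J.~Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. 98 (1973).
\bibitem{MMV} P.~Mattila, M.~S. Melnikov, and J.~Verdera, \emph{The Cauchy integral, analytic capacity, and uniform rectifiability}, Ann. of Math. 144 (1996).
\bibitem{Ma} V.~Maz'ya, \emph{The Wiener test for higher order elliptic equations}, Duke Math. J. 115 (2002).
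\bibitem{Me} M.~S. Melnikov, \emph{Analytic capacity: discrete approach and curvature of measure}, Sb. Math. 186 (1995).
\bibitem{NTV} F.~Nazarov, X.~Tolsa, and A.~Volberg, \emph{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. 213 (2014).
\bibitem{OAI} OpenAI, \emph{Riesz transforms and uniform rectifiability in higher codimension}, preprint, \texttt{github.com/openai/math} (2026).
\bibitem{PT} L.~Prat and X.~Tolsa, \emph{Non-existence of reflectionless measures for the $s$-Riesz transform when $0<s<1$}, Ann. Acad. Sci. Fenn. Math. 40 (2015).
\bibitem{To} X.~Tolsa, \emph{Interactions between quantitative rectifiability, singular integrals, and boundary value problems for harmonic functions}, arXiv:2607.16457 (2026).
\bibitem{We} G.~S. Weiss, \emph{Partial regularity for a minimum problem with free boundary}, J. Geom. Anal. 9 (1999).
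\end{thebibliography}

\appendix
\section{Appendix: the sign of the multipliers}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
By conjugation we may assume $\tau>0$. Put
\[
 a:=\frac{\ell-1}2\ge-\frac12,\qquad w:=a+\frac{i\tau}2,\qquad \alpha:=\frac{n+1}2,\qquad\beta:=\frac{d-n+1}2 .
\]
Then $\lambda_\ell(1+i\tau)=\Gamma(\bar w)\Gamma(w+\alpha)/\bigl(\Gamma(w+\alpha+\beta)\Gamma(\bar w+\beta)\bigr)$. This is a positive multiple of
\[
 \frac{\Gamma(w+\alpha)\Gamma(w+\beta)}{\Gamma(w)\Gamma(w+\alpha+\beta)}
 =\prod_{j\ge0}\frac{(w+j)(w+j+\alpha+\beta)}{(w+j+\alpha)(w+j+\beta)} .
\]
Let $\phi(x):=\arg(x+i\tau/2)\in(0,\pi)$. An argument of the product is
\[
 \vartheta(\alpha,\beta):=\sum_{j\ge0}\bigl[\phi(a+j)-\phi(a+j+\alpha)-\phi(a+j+\beta)+\phi(a+j+\alpha+\beta)\bigr].
\]
It suffices to prove $0<\vartheta<\pi$.

\smallskip\noindent\emph{Step 1: positivity and monotonicity.}
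With $\Delta(x):=\phi(x)-2\phi(x+\frac12)+\phi(x+1)$, telescoping gives
\[
 \vartheta(\alpha,\beta)=\sum_{j\ge0}\ \sum_{k=0}^{2\alpha-1}\ \sum_{k'=0}^{2\beta-1}\Delta\Bigl(a+j+\frac{k+k'}2\Bigr).
\]
The function $\phi$ is strictly convex on $[0,\infty)$, so $\Delta>0$ there. The only negative argument that can occur is $-\frac12$, and $\Delta(-\frac12)=0$ because $\phi(x)+\phi(-x)=\pi$. Hence $\vartheta$ is positive, symmetric, and increasing in each of $\alpha,\beta\in\frac12\mathbb N$.

\smallskip\noindent\emph{Step 2: the upper bound.}
For an admissible pair, the smaller of $n$ and $d-n$ is at most $3$, or it is $4$ and the larger is at most $7$, or it is $5$ and the larger is at most $6$. By Step~1 it therefore suffices to treat $\alpha=2$ with arbitrary $\beta$, and the two pairs $(\alpha,\beta)=(4,\frac52)$ and $(3,\frac72)$. For integer $\alpha$ the series telescopes to
\[
 \vartheta=\sum_{j=0}^{\alpha-1}\bigl[\phi(a+j)-\phi(a+j+\beta)\bigr].
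\]
Since $\phi$ is decreasing, $\phi(a)+\phi(a+1)\le\phi(-\frac12)+\phi(\frac12)=\pi$. This settles $\alpha=2$.

For $x>0$ we have $\phi(x)=\arctan(\tau/(2x))$. The arctangent is increasing and subadditive on $[0,\infty)$, so $\phi(x)<\sum_i\phi(x_i)$ whenever $x_i>0$ and $\sum_ix/x_i>1$. For $x\ge\frac32$ the inequalities $\frac34+\frac38>1$ and $\frac12+\frac38+\frac3{10}>1$ thus give
\begin{align}
 \phi(x)&<\phi(x+\tfrac12)+\phi(x+\tfrac52),\label{eq:arc1}\\
 \phi(x)&<\phi(x+\tfrac32)+\phi(x+\tfrac52)+\phi(x+\tfrac72).\label{eq:arc2}
\end{align}
For $(\alpha,\beta)=(4,\frac52)$, apply \eqref{eq:arc1} with $x=a+2$ and $x=a+3$. For $(\alpha,\beta)=(3,\frac72)$, apply \eqref{eq:arc2} with $x=a+2$. In both cases $\vartheta<\phi(a)+\phi(a+1)\le\pi$.
\end{proof}

\end{document}
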